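\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sLog}{sLog}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{THM}{Theorem}
\newtheorem{CORO}[THM]{Corollary}

\begin{document}

\title{Spherical functions and the spherical logarithm via Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected complex reductive group, $K$ a maximal compact subgroup, and $G/H$ a quasi-affine spherical homogeneous space. Batyrev, Harada, Hofscheier and Kaveh showed that the spherical functions attached to generators of the weight monoid generate the algebra of $K$-invariants, and that the resulting \textbf{spherical logarithm} parametrizes the $K$-orbits in $G/H$. We give a short proof of this theorem from a single averaging identity. The main point is that a product of spherical functions is a sum of squares, so its expansion in spherical functions involves no cancellation. We also prove their limit formula along curves by linear algebra. As a by-product, we find that the spherical amoebae of $G/H$ always converge to the valuation cone.
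\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $f=\sum_\alpha a_\alpha z^\alpha$ be a Laurent polynomial on the torus $(\CC^*)^n$. Parseval's identity computes the mean of $|f|^2$ over an orbit of the compact torus:
\[
\int_{(S^1)^n}|f(kx)|^2\,dk=\sum_\alpha |a_\alpha|^2\,|x^\alpha|^2 .
\]
The functions $|x^\alpha|^2$ on the right are the ones whose logarithms define classical amoebae. Their coefficients are nonnegative and record exactly which monomials occur in $f$. In this paper we show that the same observation, made for a non-abelian group, gives a short proof of the main results of Batyrev, Harada, Hofscheier and Kaveh \cite{BHHK}.

Here is the setting. Let $G$ be a connected reductive group over $\CC$ with maximal compact subgroup $K$, and let $X=G/H$ be quasi-affine and spherical. Then $\CC[X]=\bigoplus_{\lambda\in\Lambda_X^+}V_\lambda$, where $V_\lambda$ is irreducible of highest weight $\lambda$ and $\Lambda_X^+$ is a monoid of dominant weights. Akhiezer's \textbf{spherical function} \cite{Akh} is
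\[
\phi_\lambda=\sum_i|e_{\lambda,i}|^2,
\]
where $\{e_{\lambda,i}\}$ is an orthonormal basis for a $K$-invariant Hermitian product on $V_\lambda$, scaled so that $\phi_\lambda(eH)=1$. For $\Gamma=\{\lambda_1,\dots,\lambda_s\}\subset\Lambda_X^+$ and a base $t>0$, $t\neq1$, the \textbf{spherical logarithm} of \cite{BHHK} is
\[
\sLog_{\Gamma,t}=(\log_t\phi_{\lambda_1},\dots,\log_t\phi_{\lambda_s})\colon X\to\RR^s .
\]
Let $R$ be the algebra of functions on $X$ spanned by the products $f\bar h$ with $f,h\in\CC[X]$. As in \cite{BHHK}, the algebra of $K$-invariant functions means $R^K$.\footnote{In \cite{BHHK}, $R$ is also written $\CC[X]\otimes\overline{\CC[X]}$. The two agree: a sum $\sum_j f_j(x)\overline{h_j(y)}$ that vanishes for $x=y$ has zero Taylor series at a point of the diagonal, so it vanishes identically. Our proofs do not use this identification.} The main theorem is the following.

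\begin{THM}[{\cite[Theorem 1]{BHHK}}]\label{th:main}
The functions $\phi_\lambda$, $\lambda\in\Lambda_X^+$, separate the $K$-orbits in $X$. If $\Gamma=\{\lambda_1,\dots,\lambda_s\}$ generates $\Lambda_X^+$, then $\phi_{\lambda_1},\dots,\phi_{\lambda_s}$ generate the algebra $R^K$, and $\sLog_{\Gamma,t}$ induces a bijection from $K\backslash X$ onto its image.
\end{THM}

The crux of the generation statement is that $\phi_{\lambda+\mu}$ occurs in $\phi_\lambda\phi_\mu$ with nonzero coefficient. In \cite{BHHK} this is shown by identifying $R$ with a tensor product, combining Akhiezer's basis theorem with the theory of tails, and following highest weights for two copies of a maximal torus. Generation is then deduced using an auxiliary total order, first for semisimple and then for reductive groups. Separation uses an equivariant embedding, Urysohn's lemma and the Stone--Weierstrass theorem.

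We instead multiply out a product of spherical functions as a sum of squares and apply Parseval's identity (Lemma~\ref{lem:parseval}) to each square. Every coefficient is then a sum of squared norms, and one can read off which ones are nonzero. An induction on one integer gives generation for all reductive groups at once. The same identity, applied to the powers of one explicit polynomial, gives separation. The inequality below, which has its own proof in \cite{BHHK}, comes from dropping terms in a positive sum.

\begin{THM}[{\cite[Theorem 2]{BHHK}}]\label{th:ineq}
If $V_\nu$ lies in the span $\langle V_\lambda V_\mu\rangle$ of the products of elements of $V_\lambda$ and $V_\mu$, then $\phi_\lambda\phi_\mu\geq c\,\phi_\nu$ on $X$ for some $c>0$. This always applies to $\nu=\lambda+\mu$.
\end{THM}

The remaining theorem of \cite{BHHK} relates spherical functions to the tropicalization of Tevelev and Vogiannou \cite{TV}, which attaches an invariant valuation $v_\gamma$ to a Laurent curve $\gamma$ in $X$.

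\begin{THM}[{\cite[Theorem 4]{BHHK}}]\label{th:curve}
Let $\gamma$ be a Laurent curve in $X$ that converges for small $t\ne0$. For every $\lambda\in\Lambda_X^+$ and every nonzero $f\in V_\lambda$,
\[
\lim_{t\to0^+}\log_t\phi_\lambda(\gamma(t))=2v_\gamma(f).
\]
\end{THM}

The original proof passes from general elements of $G$ to general elements of $K$ and integrates a Laurent series term by term. We compute both sides directly from the finite sum that defines $\phi_\lambda$.

Finally, let $\overline{\V}_X$ be the real valuation cone, embedded in $\RR^s$ by pairing with $\lambda_1,\dots,\lambda_s$.

\begin{CORO}\label{cor:limit}
If $\Gamma$ generates $\Lambda_X^+$, then $\sLog_{\Gamma,t}(X)$ converges to $\overline{\V}_X$ in the sense of Kuratowski as $t\to0^+$.
\end{CORO}

That the limit contains the cone, with equality for horospherical $X$, is \cite[Corollary 5]{BHHK}. Equality in general answers \cite[Question 3.4(1)]{BHHK}. We obtain it by the strategy proposed in \cite[Remark 3.6]{BHHK}, with Lemma~\ref{lem:reverse} supplying the missing step.

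The ingredients have a long history. Lemma~\ref{lem:parseval} is a form of Schur orthogonality. For complexified compact symmetric spaces it is the algebraic case of Lassalle's Gutzmer formula \cite{Las}. The fact that the $\phi_\lambda$ span $R^K$ is due to Akhiezer \cite{Akh}, and \cite[Remark 2.7]{BHHK} deduces from his result that the average of $|f|^2$ is proportional to $\phi_\lambda$ for $f\in V_\lambda$. Proposition~\ref{prop:product} is an analogue of Ruitenburg's criterion \cite{Rui}, by which the structure constants of zonal spherical functions detect the constituents of $\langle V_\lambda V_\mu\rangle$; see also \cite{GH,BG}. Deducing generation from triangularity and separating compact orbits by averaging are classical ideas, and both are used in \cite{BHHK}. The use of powers of a peaked polynomial goes back to Landau's proof of the Weierstrass theorem. For the corresponding invariant theory of multiplicity-free vector spaces, see \cite[Section 7]{BR}.

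Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} contains the whole proof of Theorems~\ref{th:main} and~\ref{th:ineq}. Section~\ref{sec:limits} proves Theorem~\ref{th:curve} and Corollary~\ref{cor:limit}, and Section~\ref{sec:example} works out an example.

\section{Preliminaries on weights and spherical functions}\label{sec:prelim}

\subsection{Weights}
Fix a Borel subgroup $B\subset G$ and a maximal torus in $B$. The group $G$ acts on $\CC[X]$ by $(g\cdot f)(x)=f(g^{-1}x)$. Two highest weight vectors of the same weight are proportional, because their ratio is constant on the dense $B$-orbit. This is why each $V_\lambda$ occurs only once in $\CC[X]$, and it is the only use of sphericity in Theorems~\ref{th:main}--\ref{th:curve}. In particular, any $G$-submodule of $\CC[X]$ is the sum of the $V_\lambda$ it contains. Since $K$ is Zariski dense in $G$, the $V_\lambda$ remain irreducible and pairwise non-isomorphic as $K$-modules. We write $f^{(\lambda)}$ for the component of $f\in\CC[X]$ in $V_\lambda$, and $d_\lambda=\dim V_\lambda$.

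Write $\nu\leq\lambda$ if $\lambda-\nu$ is a sum of simple roots. All weights of $V_\lambda$ are $\leq\lambda$. The \textbf{height}
\[
\hgt(\nu)=\sum_{\alpha>0}\langle\nu,\alpha^\vee\rangle,
\]
where $\alpha$ runs over the positive roots, is a nonnegative integer when $\nu$ is dominant. It equals $2$ on each simple root, so $\nu<\lambda$ implies $\hgt(\nu)<\hgt(\lambda)$.

\subsection{Spherical functions}
By definition, $\phi_\lambda(x)$ is the squared norm of the linear form $\ev_x\colon f\mapsto f(x)$ on $V_\lambda$. Hence $\phi_\lambda$ does not depend on the orthonormal basis and is $K$-invariant. It is everywhere positive, since a $G$-stable space of functions that vanishes at $x$ vanishes on $Gx=X$. So the normalization $\phi_\lambda(eH)=1$ is possible, and it gives $\phi_0=1$.

\section{Parseval's identity, generators and $K$-orbits}\label{sec:main}

Let $dk$ be the Haar probability measure on $K$. For $p\in R$ put $\Av(p)(x)=\int_Kp(kx)\,dk$. Clearly $\Av(p)=p$ if $p\in R^K$.

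\begin{Lem}[Parseval's identity]\label{lem:parseval}
For all $f,h\in\CC[X]$,
\[
\Av(f\bar h)=\sum_{\lambda}\frac{\langle f^{(\lambda)},h^{(\lambda)}\rangle}{d_\lambda}\,\phi_\lambda .
\]
In particular, $\Av(p)$ is a finite linear combination of spherical functions for every $p\in R$, and the spherical functions span $R^K$.
\end{Lem}

\begin{proof}
Fix $x\in X$. Then $(f,h)\mapsto\Av(f\bar h)(x)$ is a $K$-invariant Hermitian form on $\CC[X]$. By Schur's lemma, distinct $V_\lambda$ are orthogonal for this form, and its restriction to $V_\lambda$ is $a_\lambda\langle\cdot,\cdot\rangle$ for some scalar $a_\lambda$. Taking $f=h=e_{\lambda,i}$ and summing over $i$ gives $d_\lambda a_\lambda=\Av(\phi_\lambda)(x)=\phi_\lambda(x)$.
\end{proof}

\begin{Prop}\label{prop:product}
Let $\lambda=\mu_1+\dots+\mu_m$ with $\mu_j\in\Lambda_X^+$, and let $W=\langle V_{\mu_1}\cdots V_{\mu_m}\rangle\subset\CC[X]$. Then
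\[
\phi_{\mu_1}\cdots\phi_{\mu_m}=\sum_{\nu:\,V_\nu\subset W}c_\nu\,\phi_\nu\qquad\text{with all }c_\nu>0 .
\]
The weight $\nu=\lambda$ occurs in this sum, and all the others satisfy $\nu<\lambda$.
\end{Prop}

\begin{proof}
Multiplying out, the left side is $\sum_I|F_I|^2$, where the functions $F_I=e_{\mu_1,i_1}\cdots e_{\mu_m,i_m}$ span $W$. It equals its own average, so by Lemma~\ref{lem:parseval} it is $\sum_\nu c_\nu\phi_\nu$ with
\begin{equation}\label{eq:coeff}
c_\nu=\frac1{d_\nu}\sum_I\big\|F_I^{(\nu)}\big\|^2 .
\end{equation}
This is positive if $V_\nu\subset W$ and zero otherwise. The product of highest weight vectors of the $V_{\mu_j}$ is nonzero because $X$ is irreducible. It is a highest weight vector of weight $\lambda$, so $V_\lambda\subset W$. Finally, $W$ is a quotient of $V_{\mu_1}\otimes\dots\otimes V_{\mu_m}$, so all its weights are $\leq\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
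\emph{Generation.} By Lemma~\ref{lem:parseval} it is enough to show that each $\phi_\lambda$ lies in $A=\CC[\phi_{\lambda_1},\dots,\phi_{\lambda_s}]$. We use induction on $\hgt(\lambda)$. We have $\phi_0=1\in A$. If $\lambda\neq0$, write $\lambda=\mu_1+\dots+\mu_m$ with $\mu_j\in\Gamma$. Proposition~\ref{prop:product} gives
\[
c_\lambda\phi_\lambda=\phi_{\mu_1}\cdots\phi_{\mu_m}-\sum_{\nu<\lambda}c_\nu\phi_\nu,\qquad c_\lambda>0 .
\]
The last sum involves only dominant weights of smaller height, and is empty if $\hgt(\lambda)=0$. Hence $\phi_\lambda\in A$.

\emph{Separation.} Suppose that $\phi_\lambda(x)=\phi_\lambda(y)$ for all $\lambda$. Since $X$ is quasi-affine, we may regard it as a subvariety of some $\CC^N$; the embedding need not be equivariant. Let
\[
p(z)=C-\sum_{j=1}^N|z_j-x_j|^2\in R,
\]
with $C$ so large that $p>0$ on the compact set $Kx\cup Ky$. By Lemma~\ref{lem:parseval},
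\[
\int_Kp(ky)^n\,dk=\int_Kp(kx)^n\,dk\qquad\text{for all }n\geq1 .
\]
The $L^n$-norms of a continuous function on $K$ tend to its supremum norm. Taking $n$-th roots therefore gives $\max_kp(ky)=\max_kp(kx)=C$. As $p$ takes the value $C$ only at $x$, we get $x\in Ky$.

\emph{Parametrization.} The map $\sLog_{\Gamma,t}$ is $K$-invariant. If it takes the same value at $x$ and $y$, then so does every $\phi_\lambda$ by generation, and $Kx=Ky$ by separation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ineq}]
Take $m=2$ in Proposition~\ref{prop:product} and keep one term of the sum.
\end{proof}

\section{Valuations and limits of the spherical logarithm}\label{sec:limits}

\subsection{The limit along a curve}
Let $\gamma$ be a $\CC((t))$-point of $X\subset\CC^N$ whose coordinates converge for small $t\neq0$. Thus $\gamma$ maps a small punctured disc to $X$, and $f(\gamma(t))$ is meromorphic at $0$ for each $f\in\CC[X]$. The invariant valuation $v_\gamma$ is defined by
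\[
v_\gamma(f)=\ord_t f(g\gamma(t))
\]
for all $g$ in a nonempty Zariski open subset of $G$, which depends on $f$ (see \cite{LV,TV}).

\begin{proof}[Proof of Theorem~\ref{th:curve}]
Let $a=\min_i\ord_te_{\lambda,i}(\gamma(t))$, which is finite because $\phi_\lambda>0$. The functions $u_i(t)=t^{-a}e_{\lambda,i}(\gamma(t))$ are holomorphic at $0$ and do not all vanish there. Hence, as $t\to0^+$,
\[
\log_t\phi_\lambda(\gamma(t))=2a+\frac{\ln\sum_i|u_i(t)|^2}{\ln t}\longrightarrow2a .
\]
For $h\in V_\lambda$ we have $h(\gamma(t))=\ell(h)t^a+O(t^{a+1})$, where $\ell$ is the nonzero linear form with $\ell(e_{\lambda,i})=u_i(0)$. The translates of $f$ span the irreducible module $V_\lambda$, so the Zariski open set $\{g\in G:\ell(g^{-1}\cdot f)\neq0\}$ is nonempty. On this set $\ord_tf(g\gamma(t))=a$. Thus $v_\gamma(f)=a$.
\end{proof}

\subsection{The limit of the amoebae}
Theorems~\ref{th:main}--\ref{th:curve} are now proved, and the rest of this section concerns only Corollary~\ref{cor:limit}. Let $\Lambda_X$ be the lattice generated by $\Lambda_X^+$, and let $\V_X$ be the set of $G$-invariant discrete $\QQ$-valued valuations of $\CC(X)$ that are trivial on $\CC$. For $v\in\V_X$, let $\langle v,\lambda\rangle$ be its value on a highest weight vector of $V_\lambda$. We use two standard facts of Luna--Vust theory.

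\begin{enumerate}
\item[(V1)] Every nonzero $v\in\V_X$ is a positive rational multiple of $\ord_D$, for some smooth $G$-variety $X\sqcup D$ in which $X$ is open and $D$ is an orbit of codimension one \cite{LV,BP}.
\item[(V2)] The pairing identifies $\V_X$ with the set of $v\in\Hom(\Lambda_X,\QQ)$ such that $\langle v,\lambda+\mu-\nu\rangle\leq0$ whenever $V_\nu\subset\langle V_\lambda V_\mu\rangle$. This cone is full-dimensional, and it is the whole space if $X$ is horospherical \cite[Sections 5 and 6]{Kn}.
\end{enumerate}

Rational points are dense in a full-dimensional convex cone, so the same inequalities define the closure $\overline{\V}_X$ in $\Hom(\Lambda_X,\RR)$. We also need a converse to Theorem~\ref{th:ineq} for $\nu=\lambda+\mu$.

\begin{Lem}\label{lem:reverse}
For $\lambda,\mu\in\Lambda_X^+$ there is $C>0$ such that $\phi_\lambda\phi_\mu\leq C\phi_{\lambda+\mu}$ on $X$.
\end{Lem}

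\begin{proof}
Let $f\in V_\lambda$ and $h\in V_\mu$ be highest weight vectors. For unit vectors $\xi\in V_\lambda^*$ and $\eta\in V_\mu^*$ put
\[
J(\xi,\eta)=\int_K|\xi(k^{-1}\cdot f)\,\eta(k^{-1}\cdot h)|^2\,dk .
\]
The regular functions $g\mapsto\xi(g^{-1}\cdot f)$ and $g\mapsto\eta(g^{-1}\cdot h)$ are nonzero, since $V_\lambda$ and $V_\mu$ are irreducible. As $G$ is an irreducible variety and $K$ is Zariski dense, their product is not identically zero on $K$. So $J>0$, and by compactness $J\geq c$ for some $c>0$. Taking for $\xi$ and $\eta$ the normalized evaluations at $x$, we get
\[
\Av(|fh|^2)(x)\geq c\,\phi_\lambda(x)\phi_\mu(x).
\]
Since $0\ne fh\in V_{\lambda+\mu}$, the left side is a fixed positive multiple of $\phi_{\lambda+\mu}(x)$ by Lemma~\ref{lem:parseval}.
\end{proof}

Recall that sets $S_t\subset\RR^s$ converge to a closed set $S$ \textbf{in the sense of Kuratowski} as $t\to0^+$ if
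\begin{enumerate}
\item[(a)] the distance from any given point of $S$ to $S_t$ tends to $0$, and
\item[(b)] $y\in S$ whenever $y=\lim y_n$ with $y_n\in S_{t_n}$ and $t_n\to0^+$.
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
(a) By density it suffices to treat $v\in\V_X$. We may assume $v\neq0$, since $\sLog_{\Gamma,t}(eH)=0$. Write $v=2r\ord_D$ with $r>0$ as in (V1), and let $\gamma$ be a holomorphic arc meeting $D$ transversally at $t=0$. Let $0\neq f\in\CC[X]$. For general $g$, the point $g\gamma(0)$ lies on no component of the divisor of $f$ other than $D$, because $G$ is transitive on $D$. Hence $v_\gamma(f)=\ord_D(f)$. Theorem~\ref{th:curve} now gives
\[
\sLog_{\Gamma,t}(\gamma(t^r))=r\sLog_{\Gamma,t^r}(\gamma(t^r))\longrightarrow(\langle v,\lambda_1\rangle,\dots,\langle v,\lambda_s\rangle).
\]

(b) Suppose that $t_n\to0^+$ and $\sLog_{\Gamma,t_n}(x_n)\to y$. Put $w_n(\lambda)=\log_{t_n}\phi_\lambda(x_n)$. By Theorem~\ref{th:ineq} and Lemma~\ref{lem:reverse},
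\[
w_n(\lambda)+w_n(\mu)-w_n(\lambda+\mu)\longrightarrow0\qquad(\lambda,\mu\in\Lambda_X^+).
\]
Since $w_n$ converges on the generating set $\Gamma$, it converges on all of $\Lambda_X^+$ to an additive function. This limit extends to an element $w\in\Hom(\Lambda_X,\RR)$ whose image in $\RR^s$ is $y$. If $V_\nu\subset\langle V_\lambda V_\mu\rangle$, then Theorem~\ref{th:ineq} gives $w(\lambda)+w(\mu)\leq w(\nu)$, because $\log_t$ is decreasing for $t<1$. So $w\in\overline{\V}_X$ by (V2).
\end{proof}

In particular, for horospherical $X$ the limit is the whole vector space $\Hom(\Lambda_X,\RR)\subset\RR^s$.

\section{An example}\label{sec:example}

Formula \eqref{eq:coeff} can be used to compute. For $n\geq3$ consider
\[
X=\SL_n(\CC)/\SL_{n-1}(\CC)=\Big\{(x,y)\in\CC^n\times(\CC^n)^*:\sum_ix_iy_i=1\Big\},
\]
with $K=\mathrm{SU}_n$ and base point $(e_1,e_1^*)$. The two sets of coordinates give $\phi_{\omega_{n-1}}=\|x\|^2$ and $\phi_{\omega_1}=\|y\|^2$. The products $x_iy_j$ span $V_{\omega_1+\omega_{n-1}}\oplus V_0$, and the constant component of $x_iy_j$ is $\delta_{ij}/n$. So \eqref{eq:coeff} gives $c_0=1/n$. Evaluation at the base point shows that the coefficients sum to $1$, whence
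\[
\phi_{\omega_1}\phi_{\omega_{n-1}}=\Big(1-\frac1n\Big)\phi_{\omega_1+\omega_{n-1}}+\frac1n .
\]
Up to normalization, this recovers Timashev's example of non-multiplicativity \cite[Example 2.10(1)]{BHHK}.

\end{document}
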